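\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\hF}{\hat{\mathcal F}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\X}{\hat X}
\newcommand{\T}{\hat T}
\newcommand{\hS}{\hat S}
\newcommand{\hE}{\hat E}
\newcommand{\ee}{\mathbf e}
\newcommand{\ori}{\mathfrak o}

\begin{document}
\begin{center}
{\bfseries\Large A short proof of the Fourier correspondence\\[8pt]
for Lagrangian families of real tori}
\par\bigskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small {\sc Abstract.}
Let $X$ be a symplectic manifold fibred in Lagrangian tori. Bruzzo, Marelli
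and Pioli showed that a Fourier--Mukai transform matches unitary local systems
on suitable Lagrangian submanifolds of $X$ with holomorphic bundles with
connection on complex submanifolds of the dual fibration. We give a short
proof. One Koszul complex computes all the direct images, and one isomorphism
of bundles gives both the transform and its inverse. The proof applies in every
rank, and exhibits an orientation twist which the inversion formula needs over
a non-orientable base.
\end{quote}

\section{Introduction}

According to Strominger, Yau and Zaslow \cite{SYZ}, mirror manifolds should
carry dual torus fibrations, and one expects their branes to be related by a
real analogue of Mukai's transform \cite{Muk}. For a fibration $X\to B$ without
singular fibres, and Lagrangian submanifolds transverse to the fibres, such a
transform was constructed in \cite{AP} and \cite{LYZ}.

Bruzzo, Marelli and Pioli \cite{BMP} treated Lagrangian submanifolds which meet
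the fibres in subtori of any dimension. Their transform is a higher direct
image. Their main result is that it gives a bijection between $U(1)$ local
systems on such submanifolds and a class of holomorphic line bundles with
unitary connection on complex submanifolds of the dual family $\X$ (the
conditions are recalled in section \ref{setting}). Their proof solves a
differential equation on a circle, passes to tori and subtori by K\"unneth
arguments and to families by base change, and then derives and compares the
equations of the supports and connections in each direction.

Several extensions have appeared. Glazebrook, Jardim and Kamber \cite{GJK}
transform fibrewise flat bundles on torus bundles, taking the computation of
the direct images on a single torus from \cite{BMP}. Chan, Leung and Zhang
\cite{CLZ} obtain a correspondence which includes coisotropic branes by means
of a family Nahm transform. The work closest to ours is that of Sis\'ak
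\cite{Sis}. Developing an idea of \cite{GJK}, she twists a line bundle by the
Poincar\'e bundle, restricts it to a correspondence between the two supports,
and defines the dual through the fibrewise flat sections.

Our proof rests on two observations. First, the stalks of the higher direct
images are the cohomology groups of a Koszul complex over a ring of germs of
smooth functions. This computes them at once, for all subtori and in families,
and shows that the transform of \cite{BMP} is given by fibrewise flat sections
as in \cite{Sis}, up to orientations. Koszul complexes play the same role for
the Poincar\'e bundle of an abelian variety \cite[\S13]{Mum}, and the device of
regarding a family of characters as one local system of modules comes from the
theory of the Mellin transform \cite{GL,BSS}. Second, in coordinates adapted to
the subtorus, the objects on the two sides are described by the same data, a
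gradient and a constant. For a Lagrangian section this description is the one
of \cite{AP,LYZ,BMP}. No result of these papers is used in the proofs.

The paper is arranged as follows. Section \ref{absolute} deals with a fixed
torus, with the subtorus and the bundle allowed to depend on parameters. We
compute and invert the transform, and recover the equivalence between
skyscrapers and unitary local systems. In section \ref{relative} we bring the
objects on $X$ and $\X$ into this form. This proves the correspondence (Theorem
\ref{main}) and its extension to higher rank (Theorem \ref{higher}). One
statement of \cite{BMP} needs a correction: the composite of the two transforms
is the tensor product with the orientation bundle of $B$, and need not be the
identity (Remark \ref{moebius}). The bijection is unaffected. Section
\ref{conclusions} sums up the argument.

\section{The absolute case}\label{absolute}

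By a \emph{bundle} we mean a smooth hermitian vector bundle with a unitary
connection, identified with its sheaf of smooth sections. Isomorphisms preserve
metrics and connections. A \emph{unitary local system} is a flat bundle. A
\emph{pair} $(S,E)$ is a closed submanifold $S$ with a bundle $E$ on it. Sheaves
on a closed submanifold are extended by zero. We write $\ee(t)=e^{2\pi it}$ and
$T^m=\R^m/\Z^m$.

\subsection{The Poincar\'e bundle}\label{poincare}

Let $T=\R^g/\Z^g$, with coordinates $y$, and let $\T$ be the dual torus, with
dual coordinates $w$. The Poincar\'e bundle $\Pc$ on $T\times\T$ has sections
and connection given by
\begin{equation}\label{P}
s(y+\lambda,w+\mu)=\ee(-\mu\cdot y)\,s(y,w)\quad(\lambda,\mu\in\Z^g),
\qquad \nabla=d+2\pi i\,w\cdot dy .
\end{equation}
These formulas are unchanged when $GL(g,\Z)$ acts on $w$ and contragrediently
on $y$. Multiplication by $\ee(-w\cdot y)$ takes the sections and the connection
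of $\Pc^\vee$ to those given by \eqref{P} with $y$ and $w$ interchanged. Hence
whatever we prove for $(T,\T,\Pc)$ also holds for $(\T,T,\Pc^\vee)$.

Let $U$ be a manifold of parameters $x$. Let $(S,E)$ be a pair in $U\times T$
such that $S\to U$ is a submersion with $m$-dimensional fibres $S_x$, and
consider the projections
$$S\xleftarrow{\ p\ }S\times\T\xrightarrow{\ \hat p\ }U\times\T .$$
Denote by $\nabla_r$ the covariant derivative of $p^*E\otimes\Pc$ along the
fibres of $\hat p$. Following \cite{BMP}, we call $(S,E)$ WIT$_m$ if
$R^j\hat p_*\ker\nabla_r=0$ for $j\ne m$, and we set
\begin{equation}\label{hatE}
\hE=R^m\hat p_*\ker\nabla_r .
\end{equation}
This is a sheaf of modules over the smooth functions on $U\times\T$.

\subsection{A Koszul complex}

We use three standard facts.

\begin{itemize}
\item[(i)] If $\pi$ is a proper map of manifolds and $K$ is a sheaf of abelian
groups, the stalk of $R^j\pi_*K$ at $u$ is
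$H^j(\pi^{-1}(u),K|_{\pi^{-1}(u)})$, where the restriction is the
sheaf-theoretic inverse image \cite[\S III.6]{Iv}.
\item[(ii)] Let a locally constant sheaf on $T^m$ have stalk $M$ and monodromies
$\rho_1,\dots,\rho_m$. Its cohomology is computed, functorially, by the cochains
of the product cell structure of $T^m$. These form the Koszul complex
$M\otimes\bigwedge^\bullet\Z^m$, with differential
$\sum_j(\rho_j-1)\otimes e_j\wedge{}$.
\item[(iii)] The Koszul complex of elements $h_1,\dots,h_m$ of a commutative
ring $A$ is exact if some $h_j$ is a unit. If each $h_j$ is a non-zero-divisor
modulo the preceding ones, its only cohomology is $A/(h_1,\dots,h_m)$, in
degree $m$ \cite[\S4.5]{Wei}.
\end{itemize}

\begin{lemma}\label{koszul}
Let $t\colon Y\to\R^m$ be a submersion, $Y_0=t^{-1}(\Z^m)$, and
$\pi\colon Y\times T^m\to Y$ the projection. Let $K$ be the sheaf of smooth
$\C^n$-valued functions on $Y\times T^m$ annihilated by the operators
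$\partial/\partial\theta_j+2\pi i\,t_j$, where $\theta_1,\dots,\theta_m$ are the
coordinates of $T^m$. Let $K_0$ be the sheaf defined in the same way on
$Y_0\times T^m$. Then $R^j\pi_*K=0$ for $j\ne m$, and restriction of functions
induces an isomorphism $R^m\pi_*K\simeq R^m\pi_*K_0$.
\end{lemma}

\begin{proof}
We may take $n=1$. Fix $u\in Y$, and let $A$ be the ring of germs at $u$ of
smooth complex functions. The local sections of $K$ are the functions
$\ee(-t\cdot\theta)\,v$ with $v$ independent of $\theta$. So $K|_{\pi^{-1}(u)}$
is locally constant, with stalk $A$ and monodromies $\ee(-t_j)$. By (i) and
(ii), $(R^\bullet\pi_*K)_u$ is the cohomology of the Koszul complex of the
elements $h_j=\ee(-t_j)-1$ of $A$.

If $u\notin Y_0$, some $h_j$ is a unit and all the stalks in question vanish.
If $u\in Y_0$, then $h_j$ is a unit times $t_j-t_j(u)$, and these differences
are part of a coordinate system at $u$. By Hadamard's lemma,
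$A/(h_1,\dots,h_j)$ is the ring of germs on the submanifold where the first $j$
coordinates vanish, and there the next coordinate is not a zero divisor. By
(iii) the only cohomology is, in degree $m$, the ring $A_0$ of germs on $Y_0$.
The complex for $K_0$ is $A_0\otimes\bigwedge^\bullet\Z^m$ with zero
differential. In degree $m$ restriction is the quotient map $A\to A_0$, so it
induces an isomorphism on $H^m$.
\end{proof}

\subsection{Subtori}\label{subtori}

Write $g=k+m$ and split the coordinates accordingly, $y=(y',y'')$ and
$w=(w',w'')$. Given smooth maps $a\colon U\to\R^k$ and $c\colon U\to\R^m$, we
define two \emph{model pairs}. Each carries the trivial hermitian bundle of
rank $n$, and their supports and connections are
$$\begin{array}{lll}
M_n(a,c):\quad & S=\{y'=a(x)\}\subset U\times T,\quad
 & \nabla=d-2\pi i\,c(x)\cdot dy'',\\[4pt]
\hat M_n(a,c): & \hS=\{w''=c(x)\}\subset U\times\T,
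 & \nabla=d-2\pi i\,a(x)\cdot dw'.
\end{array}$$
Interchanging $T$ and $\T$ interchanges the two kinds of model.

Let $W=S\times_U\hS=\hat p^{-1}(\hS)$. The projections $q\colon W\to S$ and
$\hat q\colon W\to\hS$ have fibres $T^k$ and $T^m$. Let $\ori_S$ be the flat
line bundle on $U$ associated with the groups $H^m(S_x,\Z)\simeq\Z$, that is,
with the orientations of $S_x$. Define $\ori_{\hS}$ and $\ori$ in the same way
from $\hS_x$ and $T$. We use the same symbols for their pullbacks. These bundles
are trivial, but a trivialization depends on the coordinates, so we keep track
of them.

\begin{prop}\label{transform}
Let $(S,E)$ be isomorphic to $M_n(a,c)$. Let $K_W$ be the sheaf of sections of
$q^*E\otimes\Pc|_W$ which are parallel along the fibres of $\hat q$, and let
$N=\hat q_*K_W$.
\begin{enumerate}
\item $N$ is, in a unique way, a bundle on $\hS$ such that evaluation of
sections is an isomorphism
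\begin{equation}\label{key}
\hat q^*N\simeq q^*E\otimes\Pc|_W .
\end{equation}
Moreover $(\hS,N)\simeq\hat M_n(a,c)$.
\item $(S,E)$ is WIT$_m$, the support of $\hE$ is $\hS$, and there is a
canonical isomorphism of sheaves of modules $\hE\simeq N\otimes\ori_S$.
\end{enumerate}
\end{prop}

\begin{proof}
1. The manifold $W$ is the quotient of
$\{y'=a(x),\,w''=c(x)\}\subset U\times\R^g\times\R^g$ by the integer
translations of $y''$ and $w'$. The function $s=\ee(-w'\cdot a(x))$ satisfies
\eqref{P} for these translations, so it is a unitary frame of $\Pc|_W$. We have
$$\nabla s=2\pi i\bigl(-d(w'\cdot a)+w'\cdot da+c\cdot dy''\bigr)s
=2\pi i\,(c\cdot dy''-a\cdot dw')\,s .$$
Tensoring $s$ with the standard frame of $E$ cancels the term $c\cdot dy''$.
Hence $q^*E\otimes\Pc|_W$ is isomorphic to the pullback of $\hat M_n(a,c)$. Now
$\hat q$ is a surjective submersion with connected fibres. So the fibrewise
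parallel sections of a pullback bundle are the pullbacks of sections, and a
metric and a connection are determined by their pullbacks. This proves the
claim, and shows that $K_W=\hat q^{-1}N$.

2. Let $Y\subset U\times\T$ be an open set on which $w$ has a branch with values
in $\R^g$. By \eqref{P} this branch trivializes $\Pc$ on
$\hat p^{-1}(Y)=Y\times T^m$, and there
$$\nabla_r=d_{y''}+2\pi i\,(w''-c(x))\cdot dy''.$$
Lemma \ref{koszul}, with $t=w''-c(x)$, gives the WIT property. It also shows
that restriction to $W$ is an isomorphism
$\hE\simeq R^m\hat q_*K_W=R^m\hat q_*\hat q^{-1}N$. Finally, the cup product
$N\otimes_\Z R^m\hat q_*\Z\to R^m\hat q_*\hat q^{-1}N$ is an isomorphism on
stalks by (i) and (ii).
\end{proof}

\begin{defin}\label{def}
The Fourier--Mukai transform $\F(S,E)$ is the pair $(\hS,\hE)$, with the metric
and connection of $N\otimes\ori_S$. The transform $\hF$ in the opposite
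direction is defined in the same way with $\Pc^\vee$.
\end{defin}

This is the connection used in \cite{BMP}. There one writes the connection of
$p^*E\otimes\Pc$ as $\nabla_r$ plus a complementary part, and lets the latter
act on the direct image along $W$. On $K_W$ the operator $\nabla_r$ vanishes.
So, whatever splitting is chosen, the complementary part is the whole
connection, which by \eqref{key} is that of $N$.

Neither the coordinates nor the isomorphism with the model enter Definition
\ref{def}. Indeed $\hS$ is the support of the sheaf \eqref{hatE}, $W$ and $N$
are defined in terms of it, and the only maps involved are restriction,
evaluation and cup product. This is the sense of the word ``canonical'' here
and below.

\begin{prop}\label{inverse}
If $(S,E)\simeq M_n(a,c)$, there is a canonical isomorphism
$\hF\F(S,E)\simeq(S,E\otimes\ori)$. Likewise
$\F\hF(\hS,\hE)\simeq(\hS,\hE\otimes\ori)$ for every pair
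$(\hS,\hE)\simeq\hat M_n(a,c)$.
\end{prop}

\begin{proof}
By symmetry it suffices to prove the first claim. Since
$\F(S,E)\simeq\hat M_n(a,c)$, Proposition \ref{transform} applies to it with $T$
and $\T$ interchanged. The new support is $S$, so $W$ is unchanged. Tensoring
\eqref{key} with $\Pc^\vee\otimes\ori_S$ gives
$$\hat q^*\hE\otimes\Pc^\vee|_W\simeq q^*(E\otimes\ori_S).$$
The sections of this bundle which are parallel along the fibres of $q$ are those
of $E\otimes\ori_S$. The transform is therefore
$E\otimes\ori_S\otimes\ori_{\hS}$. The tangent space of $\hS_x$ is the
annihilator of that of $S_x$, so orientations of these two tori determine one of
$T$. Thus $\ori_S\otimes\ori_{\hS}\simeq\ori$.
\end{proof}

\subsection{The equivalence}

Let $\mathbf{Sky}(T)$ be the category of skyscraper sheaves of complex vector
spaces on $T$ of finite total dimension. Let $\mathbf{Loc}(\T)$ be the category
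of unitary local systems on $\T$, whose morphisms are the linear bundle maps
commuting with the connections.

\begin{thm}\label{sky}
$\F$ and $\hF$ are quasi-inverse equivalences between $\mathbf{Sky}(T)$ and
$\mathbf{Loc}(\T)$.
\end{thm}

\begin{proof}
Take $U$ to be a point and $m=0$, so that $c$ is absent, and orient $T$. A
skyscraper, with any metric, is a finite sum of models $M_n(a)$ with distinct
$a\in T$. A unitary local system is a finite sum of models $\hat M_n(a)$ with
distinct $a\in T$, namely the joint eigenbundles of its monodromy. Morphisms
respect these decompositions, and direct images are additive functors. The
isomorphisms of Proposition \ref{inverse} commute with morphisms, because
restriction, evaluation and cup product do.
\end{proof}

\section{Relative theory}\label{relative}

\subsection{The geometric setting}\label{setting}

Let $f\colon X\to B$ be a fibration of a symplectic manifold in smooth
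$g$-dimensional Lagrangian tori, with a Lagrangian section, and let
$\hat f\colon\X\to B$ be the dual family. By \cite{Dui}, $X$ is the quotient of
$T^*B$ by a bundle of lattices locally spanned by the differentials of
coordinates $x^1,\dots,x^g$. We thus have action-angle coordinates $(x,y)$ on
$X$, with symplectic form $\omega=\sum_j dx^j\wedge dy_j$, and dual coordinates
$(x,w)$ on $\X$. The changes of coordinates are
$$x\mapsto Gx+\text{const},\qquad y\mapsto {}^tG^{-1}y,\qquad w\mapsto Gw,
\qquad G\in GL(g,\Z).$$
The complex structure $J$ of $\X$ has holomorphic coordinates $x+iw$. It
exchanges the vertical spaces with the horizontal spaces of the Gauss--Manin
connection, which are spanned by the $\partial/\partial x^j$. The bundles
\eqref{P} glue to a bundle $\Pc$ on $X\times_B\X$, and the bundles $\ori$ glue
to the orientation bundle $\ori_B$ of $B$. The sheaf $\hE$ is defined by
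\eqref{hatE}, where now $\hat p\colon S\times_B\X\to\X$.

Fix $k$ and $m$ with $k+m=g$. On $X$ one considers unitary local systems on
closed submanifolds $S$ such that:
\begin{itemize}
\item[(C1)] $S$ is Lagrangian;
\item[(C2)] each nonempty $S_b=S\cap f^{-1}(b)$ is an affine subtorus (a
translate of a closed connected subgroup) of dimension $m$;
\item[(C3)] locally over $B$, these subtori are given by $k$ equations
$\sum_j\alpha_i^j\,y_j+\chi_i(x)=0$, with $\alpha_i^j$ constant and $\chi_i$
smooth.
\end{itemize}
On $\X$ one considers holomorphic line bundles with a compatible unitary
connection, on closed complex submanifolds $\hS$ of complex dimension $k$, such
that:
\begin{itemize}
\item[(D1)] each nonempty $\hS_b=\hS\cap\hat f^{-1}(b)$ is an affine subtorus of
real dimension $k$;
\item[(D2)] the curvature vanishes on pairs of horizontal vectors;
\item[(D3)] in suitable local unitary frames, the coefficients of the connection
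form do not depend on $w$.
\end{itemize}
These are the conditions of \cite{BMP}. We have stated C3 (parallelism of the
subtori) and D3 (invariance under translations) in the explicit forms given
there.\footnote{In \cite{BMP} the dimension in D1 is called complex. The fibres
of $\X$ are totally real, and the equations used there for $\hS_b$ are those of
a real $k$-torus.}

\subsection{Normal forms}

\begin{lemma}\label{straight}
Let $S\subset X$ be a closed submanifold satisfying C2, and suppose that every
vertical vector tangent to $S$ is tangent to some $S_b$. Then $f(S)$ is a closed
submanifold of $B$. Each of its points has a connected neighbourhood
$U\subset f(S)$ over which $S=\{y'=a(x)\}$ in suitable action-angle coordinates,
with $a\colon U\to\R^k$ smooth. The same holds in $\X$, with $k$ and $m$
interchanged and equations $w''=c(x)$.
\end{lemma}

\begin{proof}
The tori $S_b$ are the leaves of the foliation $\ker d(f|_S)$. Let $D\subset S$
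be a small transversal disc through a given point. Then $f$ embeds $D$ in $B$;
put $U=f(D)$. The set $S\cap f^{-1}(U)$ is the union of the leaves which meet
$D$, so it is open in $S$. The map $f|_S$ is proper, hence closed. Therefore
$f(S)$ is closed and $U$ is open in $f(S)$, which proves the first claim.

Along $D$ the tangent spaces of the leaves form a continuous family of rational
subspaces of $\R^g$. There are only countably many such subspaces, so the family
is constant. An element of $GL(g,\Z)$ moves this subspace to $\{y'=0\}$. Take
for $a(x)$ a smooth lift of the coordinate $y'$ of the point of $D$ over $x$.
Only the structure of torus bundle was used, so the argument applies to $\X$.
\end{proof}

Split $x=(x',x'')$ as we did $y$ and $w$. We call the models $M_n(a,c)$ and
$\hat M_n(a,c)$ \emph{admissible} if
\begin{equation}\label{adm}
U\text{ is an open ball in a plane }\{x''=\text{const}\},\qquad
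c\text{ is constant},\qquad a=\frac{\partial\phi}{\partial x'}
\end{equation}
for some smooth function $\phi\colon U\to\R$. We say that a pair is
\emph{locally} of a given form if the image of its support in $B$ is a closed
submanifold, covered by relatively open sets $U$ over which the pair has that
form, up to isomorphism, in suitable coordinates.

\begin{prop}\label{Aside}
A pair $(S,L)$ of rank one is a local system satisfying C1--C3 if and only if it
is locally an admissible $M_1(a,c)$.
\end{prop}

\begin{proof}
Differentiating the equations in C3 shows that Lemma \ref{straight} applies. On
$\{x\in U,\ y'=a(x)\}=U\times T^m$ the symplectic form restricts to
$$\sum_{j\le k}dx^j\wedge da_j+\sum_{j>k}dx^j\wedge dy_j .$$
So this submanifold is Lagrangian if and only if $\dim U=k$, the forms $dx''$
vanish on $U$, and $a\cdot dx'$ is closed. After shrinking $U$, these are the
conditions on $U$ and $a$ in \eqref{adm}. A flat line bundle on $U\times T^m$ is
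determined by its monodromy, so it has connection $d-2\pi i\,c\cdot dy''$, with
$c$ constant, in a suitable unitary frame. Conversely, an admissible model is
flat, satisfies C2 and C3, and is Lagrangian by the same formula.
\end{proof}

\begin{prop}\label{Bside}
A pair $(\hS,\hat L)$ of rank one is a holomorphic line bundle with compatible
connection on a $k$-dimensional complex submanifold, satisfying D1--D3, if and
only if it is locally an admissible $\hat M_1(a,c)$.
\end{prop}

\begin{proof}
Let $V$ be the tangent space of $\hS_b$ at a point. The space $JV$ is horizontal
and tangent to $\hS$, so $T\hS=V\oplus JV$ by dimension. Hence Lemma
\ref{straight} applies, and $\hS=\{x\in U,\ w''=c(x)\}$ locally. Then $V$ is
spanned by the $\partial/\partial w'$ and $JV$ by the $\partial/\partial x'$. It
follows that $\dim U=k$ and that $x''$ and $c$ are constant on $U$. We shrink
$U$ to a ball.

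The curvature $F$ has type $(1,1)$, that is, it is $J$-invariant. By D2 it
vanishes on $JV\times JV$, hence also on $V\times V$. By D3, therefore,
$$F=-2\pi i\sum_{j\le k}\gamma_j\wedge dw^j$$
with real $1$-forms $\gamma_j$ on $U$. Since $dF=0$, we have $\gamma_j=da_j$ for
some functions $a_j$. The connection $\nabla+2\pi i\,a\cdot dw'$ is flat, and
adding a constant to $a$ makes its monodromy trivial. A parallel unitary frame
for it identifies the pair with $\hat M_1(a,c)$. The $J$-invariance of $F$ now
reads $\partial a_j/\partial x^l=\partial a_l/\partial x^j$, so $a$ is a
gradient.

Conversely, an admissible model satisfies D1--D3, and its support
$\{x''+iw''=\text{const}\}$ is complex. The section $e^{-2\pi\phi}$ is
annihilated by the operators
$$\nabla_{\partial/\partial x^j}+i\,\nabla_{\partial/\partial w^j}
=\frac{\partial}{\partial x^j}+i\frac{\partial}{\partial w^j}+2\pi a_j,
\qquad j\le k .$$
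So $\nabla^{0,1}$ defines a holomorphic structure, with this section as a
holomorphic frame.
\end{proof}

\subsection{Invertibility}

\begin{thm}\label{main}
A $U(1)$ local system $(S,L)$ satisfying C1--C3 is WIT$_m$, and $\F(S,L)$ is a
holomorphic line bundle with compatible unitary connection on a $k$-dimensional
complex submanifold of $\X$, satisfying D1--D3. Conversely, every such pair
$(\hS,\hat L)$ is WIT$_k$, and $\hF(\hS,\hat L)$ is a $U(1)$ local system
satisfying C1--C3. There are canonical isomorphisms
$$\hF\F(S,L)\simeq(S,L\otimes\ori_B),\qquad
\F\hF(\hS,\hat L)\simeq(\hS,\hat L\otimes\ori_B).$$
Hence $\F$ is a bijection between the two sets of isomorphism classes. Its
inverse is $\hF$ followed by the tensor product with $\ori_B$, and is $\hF$
itself if $B$ is orientable.
\end{thm}

\begin{proof}
By Propositions \ref{Aside} and \ref{Bside}, the two classes consist of the
pairs which are locally admissible models $M_1(a,c)$ and $\hat M_1(a,c)$. Direct
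images are computed locally over $B$. Proposition \ref{transform} thus gives the
WIT properties, and shows that the transforms exchange these models without
changing $(U,a,c)$. The metrics and connections of Definition \ref{def} and the
isomorphisms of Proposition \ref{inverse} are canonical, so they agree on
overlaps. The last assertions follow because $\ori_B\otimes\ori_B$ is trivial.
\end{proof}

\begin{remark}\label{moebius}
The factor $\ori_B$ cannot be omitted. Let $B$ be the M\"obius band obtained
from $\R^2$ by identifying $(x^1,x^2)$ with $(x^1+1,-x^2)$, and let $L$ be the
trivial local system on the zero section. Then $\F$ gives the trivial bundle on
$\X$, and $\hF$ takes this to the local system $R^2\hat f_*\C$ on the zero
section, which has monodromy $-1$.
\end{remark}

\begin{remark}
Condition C3 served only to check the hypothesis of Lemma \ref{straight}. That
hypothesis also holds when $\hat p$ is a submersion onto a submanifold of $\X$,
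which is assumed in \cite{BMP} in order to define the transform. Under that
assumption, C1 and C2 therefore imply both that C3 holds and that $\hS$ is
complex. This contains the equivalence of these two properties stated in
\cite{BMP}.
\end{remark}

\subsection{Higher rank}

A local system of higher rank may have several characters along $S_b$, and each
contributes a component to $\hS_b$. We say that a pair on $\X$ is \emph{of type
$D_n$} if it is locally an orthogonal direct sum of $n$ translates, by constant
vectors in the coordinates $w$, of one holomorphic line bundle satisfying
D1--D3. Translating a model changes only $c$. By Proposition \ref{Bside}, these
are therefore the pairs which are locally sums of admissible models
\begin{equation}\label{sum}
\bigoplus_\nu\hat M_{n_\nu}(a,c_\nu),\qquad \sum_\nu n_\nu=n,\qquad
c_\nu\text{ distinct modulo }\Z^m .
\end{equation}
The summands have disjoint supports. So such a pair is a holomorphic vector
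bundle with compatible unitary connection on a complex submanifold, and its
ranks on the components of a nonempty $\hS_b$ add up to $n$.

\begin{thm}\label{higher}
The statements of Theorem \ref{main} hold with unitary local systems of rank $n$
satisfying C1--C3 on one side, and pairs of type $D_n$ on the other.
\end{thm}

\begin{proof}
Describe $S$ over a ball $U$ as in Proposition \ref{Aside}. The monodromy of a
unitary local system on $U\times T^m$ consists of commuting unitary matrices.
Its joint eigenbundles decompose the local system into admissible models
$\bigoplus_\nu M_{n_\nu}(a,c_\nu)$, with $n_\nu$ and $c_\nu$ as in \eqref{sum}.
Direct images are additive and the connections act diagonally, so the transforms
are computed summand by summand. By Proposition \ref{transform} they exchange
this sum with \eqref{sum}. Both decompositions are intrinsic, one being by
eigenbundles and the other by components of the support. Hence the structures of
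Definition \ref{def} and the isomorphisms of Proposition \ref{inverse} again
agree on overlaps.
\end{proof}

\section{Conclusions}\label{conclusions}

Conditions C1--C3 and D1--D3 both reduce to the local data \eqref{adm}. The
gradient $a$ is the position of the subtorus in $X$ and the monodromy of the
bundle on $\X$; the constant $c$ is the monodromy on $X$ and the position in
$\X$. The relation \eqref{key} between the two objects can be read in either
direction, which gives the inversion. Lemma \ref{koszul} identifies the higher
direct image with the bundle in this relation, up to orientations. It is the
only cohomological computation needed, and it replaces the separate treatments
of circles, tori, subtori and families. Fibres ($k=0$) and sections ($m=0$)
require no special argument.

We have considered morphisms only in Theorem \ref{sky}. For the morphism spaces
between local systems on different subtori, and for the comparison with Floer
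homology, we refer to \cite{BMP}.

\end{document}
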